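\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,fullpage,mathpazo}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{The Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\P}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\conic}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\pascal}[6]{\left\{ \begin{array}{ccc} #1 & #2 & #3\\ #4 & #5 & #6 \end{array} \right\}}

\begin{document}

\title[Reconstruction from four Pascals]{On reconstructing a sextuple from four Pascal lines with a ruler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\parbox{\textwidth}{\small
{\sc Abstract:} Six points on a conic determine sixty Pascal lines. Abdesselam and Chipalkatti proved, by means of transvectant identities, that the points can be recovered rationally from four particular lines among the sixty. We give a short geometric proof of their theorem. Its only tool, apart from a remark on general position, is the fact that the diagonal points of an inscribed quadrangle are pairwise conjugate. The proof is a ruler construction, and after a change in one step it gives the theorem in every characteristic. This answers two questions raised by those authors.}

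\bigskip

\tableofcontents

\section{Introduction}

The purpose of this paper is to give an elementary proof of the reconstruction theorem for Pascal lines in~\cite{AC}. We begin by recalling what that theorem says.

\subsection{}
Let $A,\dots,F$ be distinct points of a nonsingular conic $\conic \subset \P^2$. By Pascal's theorem, there is a line through the three points
\[ AE \cap BF, \quad BD \cap CE, \quad AD \cap CF. \]
It is written $\pascal{A}{B}{C}{F}{E}{D}$ and called a \emph{Pascal}. Each of the three points is read off by joining two columns of the array crosswise, so the order of the rows and of the columns does not matter. The different ways of filling the array produce sixty Pascals; see~\cite[Notes]{Salmon} or~\cite{ConwayRyba} for their geometry.

\subsection{}
With the conic regarded as given, Abdesselam and Chipalkatti~\cite{AC} showed that four of these lines already carry all the information.

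\begin{Theorem*}[Preliminary Form] \rm
A general sextuple $A,\dots,F$ can be recovered from the lines
\begin{equation} \label{four}
\begin{aligned}
\ell_1 &= \pascal{A}{D}{B}{E}{C}{F}, & \qquad \ell_2 &= \pascal{A}{C}{F}{E}{D}{B}, \\
\ell_3 &= \pascal{A}{D}{F}{E}{C}{B}, & \qquad \ell_* &= \pascal{A}{B}{C}{F}{D}{E}.
\end{aligned}
\end{equation}
\end{Theorem*}

\subsection{}
For the exact statement, let $k$ be any field, and work in the plane over the field $\EE = k(a,b,c,d,e,f)$ of rational functions in six indeterminates.\footnote{In these coordinates Pascal's theorem is a polynomial identity with integer coefficients, so it holds for every $k$.} Points are written $[z_0,z_1,z_2]$, and $\langle m_0,m_1,m_2\rangle$ is the line $\sum m_i z_i = 0$. Take $\conic$ to be the conic $z_0z_2 = z_1^2$, and put
\[ A = [1,a,a^2], \quad \dots, \quad F = [1,f,f^2]. \]
Write $\ell_i = \langle 1,s_i,t_i\rangle$ for $i = 1,2,3,*$, and let $\FF \subseteq \EE$ be the subfield generated over $k$ by these eight coordinates.

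\begin{Theorem*}[Refined Form] \rm
We have $\FF = \EE$. In other words, $a,\dots,f$ are all rational functions of $s_1,t_1,s_2,t_2,s_3,t_3,s_*,t_*$.
\end{Theorem*}

The theorem is proved in~\cite{AC} for $k = \QQ$, with the remark that the argument applies in characteristic $\neq 2,3$. That proof, which is the only earlier one we know of, depends on two identities between transvectants of binary forms, each established by a diagrammatic calculation. Its authors ask for a ruler-and-compass construction of the sextuple, and for a version of the theorem in characteristics $2$ and $3$. The proof below supplies both. It also makes the rational functions explicit; see~(\ref{formula}).

\subsection{An overview of the proof} \label{overview}
Consider the diagonal points of the three quadrangles $ABEF$, $ACDE$ and $BCDF$:
\begin{equation} \label{table}
\begin{array}{lll}
P_1 = AE \cap BF, \qquad & Q_1 = AB \cap EF, \qquad & R_1 = AF \cap BE, \\
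P_2 = CD \cap AE, & Q_2 = AC \cap DE, & R_2 = AD \cap CE, \\
P_3 = BF \cap CD, & Q_3 = BC \cap DF, & R_3 = BD \cap CF.
\end{array}
\end{equation}
The arrays in~(\ref{four}) say precisely that
\begin{equation} \label{incidences}
\begin{gathered}
R_1, Q_2, Q_3 \in \ell_1, \qquad Q_1, R_2, Q_3 \in \ell_2, \qquad Q_1, Q_2, R_3 \in \ell_3, \\
AD \cap BF, \quad BE \cap CD, \quad AE \cap CF \ \in \ \ell_*.
\end{gathered}
\end{equation}

The {\bf first stage} starts from the $Q_i$, which are the vertices of the triangle $\ell_1\ell_2\ell_3$. The polar of $Q_i$ cuts $\ell_i$ in $R_i$, and the polars of $Q_i$ and $R_i$ meet in $P_i$. Joining the $P_i$ gives the chords $AE$, $CD$, $BF$.

In the {\bf second stage}, $\ell_*$ cuts $BF$ in a point $Z$ of the chord $AD$. We already have a second point of this chord, namely $R_2$. So we can draw $AD$, and it meets $AE$ in $A$.

The division into two stages, as well as the use of $Q_i$ and $Z$, is taken from~\cite{AC}. The simplification comes from the points $R_i$, which make both transvectant identities unnecessary.

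\subsection{Castillon's problem}
The triangles $ABC$ and $EFD$ are inscribed in $\conic$, and the sides of each pass through $Q_1,Q_2,Q_3$. To find such triangles from the three points is the classical problem of Cramer and Castillon, whose history is told in~\cite{Wanner}. Our first stage is in substance its solution by poles and polars, which is associated with Gergonne~\cite{Gergonne}, and we claim no novelty for that construction. The point is that it applies here, and that its auxiliary points also dispose of the second stage. The two solutions of Castillon's problem account for the entry $2$ in Chipalkatti's computed table~\cite{Chipalkatti} of the numbers of sextuples with three prescribed Pascals. None of the results mentioned in this paragraph is assumed below.

\section{Polars and chords} \label{section.prelim}

\subsection{}
Let $q(z) = z_0z_2 - z_1^2$, with associated bilinear form
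\[ \beta(z,w) = q(z+w) - q(z) - q(w) = z_0w_2 - 2z_1w_1 + z_2w_0. \]
Points $[z]$ and $[w]$ are \emph{conjugate} if $\beta(z,w)=0$. The points conjugate to $P = [p_0,p_1,p_2]$ form its \emph{polar}
\[ P^\perp = \langle p_2, -2p_1, p_0 \rangle. \]
If $\operatorname{char} k \neq 2$, then this is always a line, and distinct points have distinct polars. The two lemmas of this section hold in every characteristic. The first is classical.

\begin{Lemma} \label{diagonal} \rm
The three diagonal points of a quadrangle inscribed in $\conic$ are distinct and pairwise conjugate.
\end{Lemma}

\begin{proof}
No three vertices are collinear, so we can represent the vertices by vectors with $x_1+x_2+x_3+x_4=0$, any three of them independent. The vector $x_1+x_2 = -(x_3+x_4)$ gives a point on two opposite sides. In this way the diagonal points are seen to be $[x_1+x_2]$, $[x_1+x_3]$ and $[x_2+x_3]$, which are distinct. Since $q(x_i)=0$ and $\beta(x_i,x_i)=2q(x_i)=0$,
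\[ \beta(x_1+x_2,\,x_1+x_3) = \sum_{1 \le i<j \le 3} \beta(x_i,x_j) = q(x_1+x_2+x_3) = q(x_4) = 0. \]
The other two pairs follow by symmetry.
\end{proof}

\subsection{}
A point or a line is \emph{defined over} a subfield of $\EE$ if it has a coordinate vector with entries in that subfield. The join of two distinct points and the intersection of two distinct lines are given by cross products. Hence these operations preserve the property of being defined over a given subfield, as does taking the polar.

The next lemma is all that we need about general position.

\begin{Lemma} \label{general} \rm
The point $Q_2 = AC \cap DE$ lies on no line defined over $k(a,b,e,f)$. Consequently, three chords which join $A,\dots,F$ in disjoint pairs are never concurrent.
\end{Lemma}

\begin{proof}
Suppose that $m$ is such a line through $Q_2$. It differs from $AC = \langle ac, -a-c, 1\rangle$, so $Q_2 = m \cap AC$ is defined over $k(a,b,c,e,f)$. Then so is the join of $Q_2$ and $E$. But this join is $DE = \langle de,-d-e,1\rangle$, and $d$ is not in that field. For the second statement, take $m = BF$ and permute the letters.
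\end{proof}

\section{The proof of the main theorem} \label{section.proof}

In this section we assume that $\operatorname{char} k \neq 2$. Call a point or a line \emph{known} if it is defined over $\FF$. The four Pascals are known, and we must show that $A,\dots,F$ are known.

The permutation $\theta = (a\,c\,b)(d\,f\,e)$ is an automorphism of $\EE$. By~(\ref{four}), it takes $\ell_1 \mapsto \ell_2 \mapsto \ell_3 \mapsto \ell_1$ and fixes $\ell_*$. Hence it preserves $\FF$, and takes known objects to known objects. It permutes the rows of~(\ref{table}) cyclically.

\subsection{The first stage}
The points $Q_1$ and $R_1$ are defined over $k(a,b,e,f)$. By Lemma~\ref{general} the line $\ell_1$ is not, since it contains $Q_2$. Therefore\footnote{For the same reason $\ell_1$ is not the join of $R_1$ and $[1,0,0]$. So $\ell_1$, and by symmetry every Pascal, can indeed be written as $\langle 1,s,t\rangle$.}
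\begin{equation} \label{distinct}
\ell_1 \neq Q_1R_1 \qquad \text{and} \qquad \ell_1 \neq Q_1^\perp.
\end{equation}

\begin{enumerate}
\item
We have $\ell_1 \neq \ell_2$, for otherwise $\ell_1$ would contain both $Q_1$ and $R_1$, contrary to~(\ref{distinct}). Hence $Q_3 = \ell_1 \cap \ell_2$ is known. Applying $\theta$, all the $Q_i$ are known.
\item
The point $R_1$ lies on $\ell_1$, and it lies on $Q_1^\perp$ by Lemma~\ref{diagonal}. These lines are distinct by~(\ref{distinct}). Hence $R_1 = \ell_1 \cap Q_1^\perp$ is known, and so are all the $R_i$.
\item
By Lemma~\ref{diagonal}, $P_1$ lies on the two distinct lines $Q_1^\perp$ and $R_1^\perp$. Hence $P_1$ is known, and so are all the $P_i$.
\item
The points $P_1, P_2$ of $AE$ are distinct, because $AE, BF, CD$ are not concurrent. Hence $AE = P_1P_2$ is known. Applying $\theta$, so are $CD$ and $BF$.
\end{enumerate}

\subsection{The second stage}
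Let $Z = AD \cap BF$, which lies on $\ell_*$ by~(\ref{incidences}).

\begin{enumerate}
\setcounter{enumi}{4}
\item
The line $\ell_*$ contains $AE \cap CF$, a point of $CF$ other than $F$. Hence $\ell_* \neq BF$, and $Z = \ell_* \cap BF$ is known.
\item
The points $Z, R_2$ of $AD$ are distinct, because $AD, BF, CE$ are not concurrent. Hence $AD = ZR_2$ is known.
\end{enumerate}

Thus $A = AD \cap AE$ and $D = AD \cap CD$ are known, which means that $a,d \in \FF$. Applying $\theta$ gives $c,f \in \FF$, and then $b,e \in \FF$. \qed

\subsection{}
Identify points and lines with their coordinate vectors, and read indices modulo $3$. Up to nonzero scalars, the proof gives
\begin{equation} \label{formula}
\begin{gathered}
Q_i = \ell_{i+1} \times \ell_{i+2}, \qquad R_i = \ell_i \times Q_i^\perp, \qquad P_i = Q_i^\perp \times R_i^\perp, \\
Z = \ell_* \times (P_3 \times P_1), \qquad (1,a,a^2) = (Z \times R_2) \times (P_1 \times P_2).
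\end{gathered}
\end{equation}
Replacing the last factor by $P_2 \times P_3$ gives $(1,d,d^2)$, and cyclic shifts of the indices give the other four points. The finitely many vectors involved are nonzero over $\EE$, so they remain nonzero for general numerical values of $a,\dots,f$. This gives the preliminary form of the theorem.

Once the conic is drawn, every step can be carried out with a ruler alone. Indeed, to obtain the polar of a point off $\conic$, draw two secants through it. They cut out a quadrangle having the given point as a diagonal point, and by Lemma~\ref{diagonal} the polar is the join of the other two.

\subsection{}
The example $(a,\dots,f) = (7,-3,2,5,-4,1)$ of~\cite{AC} can now be worked by hand. The given lines are
\begin{gather*}
\ell_1 = \langle 36,-37,5\rangle, \qquad \ell_2 = \langle 349,-84,-49\rangle, \\
\ell_3 = \langle 272,33,-17\rangle, \qquad \ell_* = \langle 74,-21,7\rangle.
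\end{gather*}
Steps (1)--(3) produce
\[
\begin{array}{lll}
Q_1 = [7,-17,79], \qquad & R_1 = [3,-1,-29], \qquad & P_1 = [1,-5,13], \\
Q_2 = [4,17,97], & R_2 = [14,43,26], & P_2 = [2,19,113], \\
Q_3 = [7,11,31], & R_3 = [1,17,49], & P_3 = [9,13,1].
\end{array}
\]
Next come $AE = \langle -28,-3,1\rangle$ and $BF = \langle -3,2,1\rangle$, then $Z = [7,19,-17]$ and $AD = \langle 35,-12,1\rangle$. Finally, $AD \cap AE = [1,7,49]$.

\section{Characteristic two}

Now let $\operatorname{char} k = 2$, a case not covered in~\cite{AC}. Lemma~\ref{general}, with the letters permuted, shows that neither $Q_1$ nor $R_1$ lies on the line $z_0=0$. We may therefore write $Q_1 = [u]$ and $R_1 = [v]$ with $u_0 = v_0 = 1$. In particular $Q_1^\perp$ is still a line, and all steps of the proof in section~\ref{section.proof} remain valid except for~(3). That step fails because $Q_1^\perp$ and $R_1^\perp$ now coincide, and the following formula takes its place.

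\begin{Proposition} \rm
In characteristic $2$, we have $P_1 = [\,q(v)\,u + q(u)\,v\,]$.
\end{Proposition}

\begin{proof}
Represent $A,B,F,E$ by vectors $x_1,x_2,x_3,x_4$ with sum zero. As in Lemma~\ref{diagonal}, we have $x_1+x_2 = \lambda u$ and $x_1+x_3 = \mu v$ for some nonzero scalars $\lambda,\mu$, and
\[ P_1 = [x_2+x_3] = [\lambda u + \mu v]. \]
Now $\lambda^2 q(u) = q(x_1+x_2) = \beta(x_1,x_1+x_2) = \lambda\,\beta(x_1,u)$, and likewise for $v$. Hence
\[ \lambda\, q(u) = \beta(x_1,u), \qquad \mu\, q(v) = \beta(x_1,v). \]
In characteristic $2$ we have $\beta(z,w) = z_0w_2+z_2w_0$. The relation $\beta(u,v)=0$ thus says that $u_2=v_2$, and so $\beta(x_1,u) = \beta(x_1,v)$. Since $Q_1$ and $R_1$ are off the conic, $q(u)$ and $q(v)$ are nonzero. It follows that $\lambda : \mu = q(v) : q(u)$.
\end{proof}

By steps (1) and (2), the entries of $u$ and $v$ lie in $\FF$. Hence $P_1$ is known, and the main theorem holds over every field. \qed

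\end{document}
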